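# Modular forms of real-arithmetic type from ideals in the group ring

Claude

*Autonomous unpublished manuscript*

**Abstract:** Mertens and Raum showed that mixed mock modular forms, higher order modular forms, and iterated Eichler–Shimura integrals are components of vector-valued modular forms of virtually real-arithmetic type. They build the type by a different method in each case. We give a short proof that uses one construction. The vector-valued form consists of translates of the given function, and its type is dual to the quotient of the group ring by a power of an ideal.

**vector-valued modular forms ▪ mixed mock modular forms ▪ higher order modular forms ▪ iterated Eichler–Shimura integrals**

**MSC Primary: 11F11 ▪ MSC Secondary: 11F37, 11F67**

## Introduction

Several families of holomorphic functions on the upper half plane $\mathbb H$ fail to be modular in a controlled way. The defect of a mock modular form of nonpositive integral weight is a polynomial, that of a higher order form has lower order, and that of an iterated integral consists of shorter integrals. Mertens and Raum [12] found a common setting for these families. They call a finite-dimensional representation of a finite index subgroup $\Gamma\subseteq\mathrm{SL}_2(\mathbb Z)$ an *arithmetic type*. It is *real-arithmetic* if its semisimplification extends to $\mathrm{SL}_2(\mathbb R)$, and *virtually real-arithmetic* (vra) if this holds on a subgroup of finite index. Its *depth* is its socle length minus one.

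Their main theorem embeds each family into modular forms of vra type. Its proof uses universal extensions and a vector-valued raising operator for mock modular forms, a recursively defined type for higher order forms, and Brown's generating series and its cocycle [2] for iterated integrals. We replace all three arguments by one criterion.

Let $A=\mathbb C[\Gamma]$. Let $U\neq0$ be a finite-dimensional representation of $\mathrm{SL}_2(\mathbb R)$, written as a right module, and let $\mathfrak a\subset A$ be the two-sided ideal that annihilates it. For $\mathsf d\ge0$, define a representation $\rho=\rho_{U,\mathsf d}$ of $\Gamma$ by
$$
V(\rho)=\big(A/\mathfrak a^{\mathsf d+1}\big)^\vee,\qquad \big(\rho(\gamma)v\big)(a)=v(a\gamma).
$$
Write $\mathcal H_k^{\rm md}$ and $\mathcal H_k^{\rm ex}$ for the holomorphic functions of moderate and of at most exponential growth in weight $k$.

**Theorem I.** *The representation $\rho=\rho_{U,\mathsf d}$ is finite-dimensional and real-arithmetic of depth at most $\mathsf d$. For every $k\in\mathbb Z$, evaluation at $1\in A$ gives isomorphisms*
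$$
\mathrm M_k(\rho)\cong\{f\in\mathcal H_k^{\rm md}: f|_k\,\mathfrak a^{\mathsf d+1}=0\},\qquad
\mathrm M^!_k(\rho)\cong\{f\in\mathcal H_k^{\rm ex}: f|_k\,\mathfrak a^{\mathsf d+1}=0\}.
$$

If $\gamma_1=1,\gamma_2,\dots,\gamma_r\in\Gamma$ represent a basis of $A/\mathfrak a^{\mathsf d+1}$, then the form attached to $f$ is $(f|_k\gamma_1,\dots,f|_k\gamma_r)$. So $f$ is its first coordinate.

To deduce the main theorem of [12], it remains to choose $U$ for each family. The spaces below are defined in Section 3.

**Theorem II** (Mertens–Raum [12, Theorem II]).

1. *For $k\in\mathbb Z_{\le0}$, there is a vra type $\rho$, depending only on $k$ and $\Gamma$, such that for all $l\in\mathbb Z$ the mixed mock modular forms admit an injection*
$$\mathrm M^!_l(\Gamma)\otimes\mathbb M_k(\Gamma)\hookrightarrow\mathrm M^!_{k+l}(\rho).$$
*A coordinate projection is left inverse to it.*

2. *For $\mathsf d\ge0$, there is a vra type $\rho$, depending only on $\mathsf d$ and $\Gamma$, such that for all $k\in\mathbb Z$ the forms of order $\mathsf d$ admit an injection*
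$$\mathrm M_k^{[\mathsf d]}(\Gamma)\hookrightarrow\mathrm M_k(\rho).$$
*A coordinate projection is left inverse to it.*

3. *For $\underline k=(k_1,\dots,k_{\mathsf d})$, there is a vra type $\rho$, depending only on $\underline k$, such that the iterated Eichler–Shimura integrals admit an injection*
$$\mathrm{IM}_{\underline k}\hookrightarrow\mathrm M_0(\rho).$$
*A projection $V(\rho)\to\mathrm{Poly}(\underline X,\underline k-2)$ recovers each integral from its image.*

**Remark.**

1. Our types are real-arithmetic, of depth at most $1$, $\mathsf d$, and $\mathsf d$, respectively. They need not agree with those of [12]. In part 2 the injection is an isomorphism.

2. Part 1 needs a correction when the shadow is not cuspidal. The holomorphic part must then include a multiple of $\tau^{1-k}$, which [12] omits. Section 4.1 shows that without this term the injection still exists, but no coordinate projection can invert it.

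3. To obtain a type for $\mathrm{SL}_2(\mathbb Z)$, append the translates of the vector-valued form by representatives of $\Gamma\backslash\mathrm{SL}_2(\mathbb Z)$. The resulting induced type is vra, since on the normal core of $\Gamma$ it is a sum of conjugates of $\rho$.

4. Theorem I of [12], on rationality of coefficients, uses a separate argument and is not treated here. Its claim about Taylor coefficients fails as printed: the derivatives of $E_4$ are linearly independent functions, so the Taylor coefficients of $E_4$ are linearly independent over $\mathbb Q$ at all but countably many points.

The closest earlier work is Deitmar's. He writes higher order invariants as homomorphisms from a quotient of $A$ by a power of the augmentation ideal [5], and relates them to finite-dimensional unipotent twists [6, §1]. The case $U=\mathbb C$ of Theorem I is essentially his; see also [8, 10]. Our step is to let $U$ vary, which brings in the other two families. The passage from unipotent to relative completion [9] rests on the same idea. The proof of Lemma 2.1 adapts Schreier's argument for subgroups of finite index, and filtering iterated integrals by length goes back to Chen [4]. Diamantis [7] gives another framework that includes higher order forms and iterated integrals, and [1, 11] treat depths one and two explicitly.

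Section 1 fixes notation. Theorem I is proved in Section 2 and Theorem II in Section 3. Section 4 concerns only the formulation of part 1 and is not needed for these proofs.

## 1 Preliminaries

**1.1 Slash actions and modular forms.** Write $\tau=x+iy$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put $(f|_k\gamma)(\tau)=(c\tau+d)^{-k}f(\gamma\tau)$, and extend this linearly to a right action of $A$. We have
$$
(fg)|_{k+l}\gamma=(f|_k\gamma)(g|_l\gamma),\qquad (f|_0\gamma)'=f'|_2\gamma .
$$
The polynomials in $\tau$ of degree at most $n$ form a representation $P_n$ of $\mathrm{SL}_2(\mathbb R)$ under $|_{-n}$.

A holomorphic function $f$ lies in $\mathcal H_k^{\rm md}$ if there is $N$ such that $f|_k\gamma=O(y^N)$ for each $\gamma\in\mathrm{SL}_2(\mathbb Z)$, as $y\to\infty$ with $x$ bounded. The bound $O(e^{Ny})$ defines $\mathcal H_k^{\rm ex}$. Both spaces are $A$-modules.

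The space $\mathrm M_k(\rho)$ consists of the functions $F:\mathbb H\to V(\rho)$ that have coordinates in $\mathcal H_k^{\rm md}$ and satisfy $F|_k\gamma=\rho(\gamma)F$ for $\gamma\in\Gamma$. Using $\mathcal H^{\rm ex}_k$ instead gives $\mathrm M^!_k(\rho)$.

**1.2 Extendable modules and depth.** Call a left or right $\Gamma$-module *extendable* if it is the restriction of a finite-dimensional continuous representation of $\mathrm{SL}_2(\mathbb R)$. Finite direct sums, tensor products, and duals of such modules are extendable.

**Lemma 1.1.** *An extendable module is semisimple, and its submodules and quotients are extendable.*

*Proof.* For some $N\ge1$, the group $\Gamma$ contains $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and its transpose for all $t\in N\mathbb Z$. These matrices act by polynomials in $t$, so a $\Gamma$-stable subspace is stable under them for all real $t$. They generate $\mathrm{SL}_2(\mathbb R)$, whose finite-dimensional representations are completely reducible. ∎

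By the lemma and the Jordan–Hölder theorem, a module is real-arithmetic of depth at most $\mathsf d$ if and only if

> $(\ast_{\mathsf d})$ it has a filtration by submodules with $\mathsf d+1$ successive quotients, each extendable and possibly zero.

This property passes to duals, to quotients, and to tensor products with extendable modules.

## 2 Real-arithmetic types attached to ideals

We first show that $\rho_{U,\mathsf d}$ is real-arithmetic, and then identify its modular forms.

**Lemma 2.1.** *The right module $\mathfrak a^j/\mathfrak a^{j+1}$ is extendable for every $j\ge0$.*

*Proof.* If $u_1,\dots,u_m$ is a basis of $U$, then $a\mapsto(u_1a,\dots,u_ma)$ embeds $A/\mathfrak a$ into $U^m$. Hence $A/\mathfrak a$ is extendable.

Choose a vector space complement $C$ of $\mathfrak a$ in $A$ with $1\in C$. Choose also a finite generating set $S$ of $\Gamma$ that is closed under inversion. The space
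$$R=\mathfrak a\cap\Big(C+\sum_{s\in S}Cs\Big)$$
is finite-dimensional, and $Cs\subseteq C+R$ for $s\in S$. So $C+RA$ contains $1$ and is stable under right multiplication by $S$, and therefore equals $A$. Since $RA\subseteq\mathfrak a$ and $C\cap\mathfrak a=0$, we get $\mathfrak a=RA$. By induction, $\mathfrak a^j=R^jA$.

Thus $\mathfrak a^j/\mathfrak a^{j+1}$ is a quotient of a finite sum of copies of $A/\mathfrak a$, and Lemma 1.1 applies. ∎

*Proof of Theorem I.* By Lemma 2.1, the module $A/\mathfrak a^{\mathsf d+1}$ satisfies $(\ast_{\mathsf d})$. Hence so does its dual $\rho$.

For $F:\mathbb H\to V(\rho)$ and $a\in A$, write $F_a(\tau)=F(\tau)(a)$. The transformation law $F|_k\gamma=\rho(\gamma)F$ reads
$$
F_a|_k\gamma=F_{a\gamma}\qquad(a\in A,\ \gamma\in\Gamma).
$$
It implies $F_a=F_1|_k\,a$. So $F$ is determined by $F_1$, and $F_1$ is annihilated by $\mathfrak a^{\mathsf d+1}$. Conversely, if $f|_k\,\mathfrak a^{\mathsf d+1}=0$, then $F_a=f|_k\,a$ defines a $V(\rho)$-valued function that obeys this law and has $F_1=f$. The growth conditions correspond, because $\mathcal H_k^{\rm md}$ and $\mathcal H_k^{\rm ex}$ are $A$-modules. ∎

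## 3 The three relaxed notions of modularity

For each family we recall the definition and find a power of an ideal that annihilates it.

**3.1 Mixed mock modular forms.** Let $k=-n\le0$. As in [12], we consider harmonic weak Maaß forms $\tilde f$ of weight $k$ for $\Gamma$ whose shadow has moderate growth. They are invariant under $|_k\,\Gamma$ and have an expansion
$$
\tilde f=f^++c^-(0)\,y^{n+1}+\sum_{m<0}c^-(m)\,\Gamma(n+1,4\pi|m|y)\,e(m\tau),
$$
where $f^+$ is holomorphic and periodic, and $e(z)=e^{2\pi iz}$. The space $\mathbb M_k(\Gamma)$ consists of the functions in $\mathcal H_k^{\rm ex}$ of the form
$$
f=f^++c^-(0)\,(\tau/2i)^{n+1}.\tag{3.1}
$$
For cuspidal shadows, $c^-(0)=0$ and $f=f^+$. We read $\mathrm M_l^!(\Gamma)\otimes\mathbb M_k(\Gamma)$ as the span of the products $gf$, since recovery by a coordinate projection presupposes a space of functions.

The next fact is classical, at least for cuspidal shadows (cf. [3]). We include a proof.

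**Lemma 3.1.** *If $f\in\mathbb M_k(\Gamma)$ and $\gamma\in\Gamma$, then $f|_k(\gamma-1)\in P_n$.*

*Proof.* Let $Q$ be the space of polynomials in $\tau$ of degree at most $n$ with antiholomorphic coefficients. It is stable under $|_k$, because $P_n$ is, and it is annihilated by $\partial_\tau^{n+1}$. For $m<0$ we have
$$
\Gamma(n+1,4\pi|m|y)\,e(m\tau)=n!\,e(m\bar\tau)\sum_{j=0}^n\frac{(4\pi|m|y)^j}{j!}.
$$
Substituting $y=(\tau-\bar\tau)/2i$ here and in $y^{n+1}-(\tau/2i)^{n+1}$ shows that $f-\tilde f\in Q$. Therefore $f|_k(\gamma-1)=(f-\tilde f)|_k(\gamma-1)$ is a holomorphic element of $Q$, and so lies in $P_n$. ∎

*Proof of Theorem II, part 1.* Take $U=\mathbb C\oplus P_n$. Elements of $\mathfrak a$ annihilate the trivial module, so they are linear combinations of elements $\gamma-1$. Lemma 3.1 gives $f|_k\,\mathfrak a\subseteq P_n$. Since $\mathfrak a$ also annihilates $P_n$, we obtain for $g\in\mathrm M^!_l(\Gamma)$
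$$
(gf)|_{k+l}\,\mathfrak a^2=g\cdot\big(f|_k\,\mathfrak a^2\big)=0 .
$$
As $gf\in\mathcal H^{\rm ex}_{k+l}$, Theorem I applies with $\rho=\rho_{U,1}$. ∎

**3.2 Higher order modular forms.** Set $\mathrm M_k^{[0]}(\Gamma)=\mathrm M_k(\Gamma)$. For $\mathsf d>0$, the space $\mathrm M_k^{[\mathsf d]}(\Gamma)$ consists of the $f\in\mathcal H_k^{\rm md}$ such that $f|_k(\gamma-1)\in\mathrm M_k^{[\mathsf d-1]}(\Gamma)$ for all $\gamma\in\Gamma$.

*Proof of Theorem II, part 2.* Take $U=\mathbb C$, so that $\mathfrak a$ is spanned by the elements $\gamma-1$. The definition says that $\mathrm M_k^{[\mathsf d]}(\Gamma)$ is the subspace of $\mathcal H_k^{\rm md}$ annihilated by $\mathfrak a^{\mathsf d+1}$. Theorem I identifies it with $\mathrm M_k(\rho_{\mathbb C,\mathsf d})$. ∎

**3.3 Iterated Eichler–Shimura integrals.** Here $\Gamma=\mathrm{SL}_2(\mathbb Z)$, and the definition presupposes $k_i\ge2$. Let $\mathrm{Poly}(\underline X,\underline k-2)$ be the space of polynomials of degree at most $k_i-2$ in each $X_i$. Given $f_i\in\mathrm M_{k_i}(\Gamma)$, put $\omega_i(z)=f_i(z)(X_i-z)^{k_i-2}$. Define $\omega_i^\infty$ in the same way, with $f_i$ replaced by its constant term.

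The space $\mathrm{IM}_{\underline k}$ is spanned by the regularized integrals $I_{f_1,\dots,f_{\mathsf d}}=J_0+\dots+J_{\mathsf d}$, where
$$
J_j(\tau)=\int_{\tau}^{i\infty}\!\!\!\cdots\!\int_{z_{j-1}}^{i\infty}\int_{z_j}^0\!\cdots\!\int_{z_{\mathsf d-1}}^0
\omega_1\cdots\omega_{j-1}\,(\omega_j-\omega_j^\infty)\,\omega^\infty_{j+1}\cdots\omega^\infty_{\mathsf d}\;dz_{\mathsf d}\cdots dz_1 .
$$
Here $z_0=\tau$, and the $i$th factor is evaluated at $z_i$. In $J_0$, every integral ends at $0$ and every factor is $\omega_i^\infty$.

Write $\tilde J_j$ for the corresponding terms of $I_{f_2,\dots,f_{\mathsf d}}$. Then $J_0'=-\omega_1^\infty\tilde J_0$ and $J_1'=-(\omega_1-\omega_1^\infty)\tilde J_0$, while $J_j'=-\omega_1\tilde J_{j-1}$ for $j\ge2$. Summing gives
$$
I_{f_1,\dots,f_{\mathsf d}}'=-\omega_1\,I_{f_2,\dots,f_{\mathsf d}},\qquad I_\emptyset=1.\tag{3.2}
$$
We use nothing else about these integrals, so the choice of regularization plays no role.

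*Proof of Theorem II, part 3.* Let $\Omega_i=\mathrm M_{k_i}(\Gamma)\cdot P_{k_i-2}$, where a product of spaces means the span of products. Under $|_2$, this is a quotient of finitely many copies of $P_{k_i-2}$, and hence extendable. Define
$$
W_{\mathsf d}=\mathbb C,\qquad W_{i-1}=\{h\text{ holomorphic on }\mathbb H:\ h'\in\Omega_i\cdot W_i\}.
$$
By (3.2), the coefficients of $I_{f_{i+1},\dots,f_{\mathsf d}}$ with respect to $\underline X$ lie in $W_i$. In particular, $\mathrm{IM}_{\underline k}\subseteq W_0\otimes\mathrm{Poly}(\underline X,\underline k-2)$.

We show by downward induction that $W_i$ is a submodule of $\mathcal H_0^{\rm md}$ satisfying $(\ast_{\mathsf d-i})$. This is clear for $i=\mathsf d$, so assume it for some $i\ge1$. Since $(h|_0\gamma)'=h'|_2\gamma$, the space $W_{i-1}$ is $\Gamma$-stable. Differentiation then gives an exact sequence of modules
$$
0\longrightarrow\mathbb C\longrightarrow W_{i-1}\longrightarrow\Omega_i\cdot W_i\longrightarrow0 .
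$$
The module on the right is a quotient of $\Omega_i\otimes W_i$, so it satisfies $(\ast_{\mathsf d-i})$. Thus $W_{i-1}$ satisfies $(\ast_{\mathsf d-i+1})$. Taking primitives preserves polynomial growth in vertical strips. As $W_{i-1}$ is finite-dimensional and stable under $\mathrm{SL}_2(\mathbb Z)$, it lies in $\mathcal H^{\rm md}_0$. This completes the induction.

Let $U$ be the direct sum of the $\mathsf d+1$ successive quotients in the filtration of $W_0$. Then $\mathfrak a$ moves each step of the filtration into the one below, so $W_0|_0\,\mathfrak a^{\mathsf d+1}=0$. Theorem I embeds $W_0$ into $\mathrm M_0(\rho_{U,\mathsf d})$.

Now take $\rho=\rho_{U,\mathsf d}\otimes\mathrm{Poly}(\underline X,\underline k-2)$, with trivial action on the second factor. This type depends only on $\underline k$. We obtain $\mathrm{IM}_{\underline k}\hookrightarrow\mathrm M_0(\rho)$, and the projection $v\otimes p\mapsto v(1)\,p$ recovers each integral. ∎

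## 4 The formulation for mixed mock modular forms

We explain why part 1 of Theorem II is stated as it is. Throughout, $k=-n\le0$. We use that the powers of $\tau$ are linearly independent over the periodic functions.

**4.1 Non-cuspidal shadows.** In [12], the mock modular form is $f^+$ rather than (3.1). The two can differ: the weight $0$ form $\log|\Delta(\tau)/\Delta(2\tau)|$ for $\Gamma_0(2)$ has $c^-(0)=2\pi$. The extra term in (3.1) is familiar from Eichler integrals of Eisenstein series [13].

**Proposition 4.1.**

1. *If $c^-(0)\ne0$, then $f^+$ is not a coordinate of an element of $\mathrm M_k^!(\rho)$ for any arithmetic type $\rho$.*
2. *The assignment $gf\mapsto gf^+$ defines an isomorphism from $\mathrm M_l^!(\Gamma)\otimes\mathbb M_k(\Gamma)$ onto the span of the products $gf^+$.*

*Proof.* We have $\tau^{n+1}|_k\gamma=(a\tau+b)^{n+1}/(c\tau+d)$. If $c^-(0)\neq0$ and $c\ne0$, Lemma 3.1 therefore shows that $f^+|_k\gamma-f$ is a rational function with a pole at $-d/c$. Infinitely many such poles occur as $\gamma$ runs through any subgroup of finite index. So the translates of $f^+$ span an infinite-dimensional space, which is impossible for a coordinate of a modular form.

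For the second claim, write $h=\sum g_if_i$ as $h^++G\tau^{n+1}$, where $h^+=\sum g_if_i^+$ and $G\in\mathrm M_l^!(\Gamma)$. Both $h^+$ and $G$ are periodic, so $h\mapsto h^+$ is well defined. It is clearly surjective. Suppose that $h^+=0$, and choose $\gamma\in\Gamma$ with $c\neq0$. By Lemma 3.1,
$$
G\cdot\big((a\tau+b)^{n+1}-(c\tau+d)\tau^{n+1}\big)\in\mathrm M_l^!(\Gamma)\cdot(c\tau+d)P_n .
$$
The coefficient of $\tau^{n+2}$ gives $G=0$, and hence $h=0$. ∎

So the injection also exists with the convention of [12]. Its left inverse is then the coordinate projection followed by removal of the term $G\tau^{n+1}$.

**4.2 The retract.** We have read the "retract" of [12] as a left inverse, which is what the construction there provides. In general, no choice of $\rho$ makes the projection send all of $\mathrm M^!_{k+l}(\rho)$ to mixed mock modular forms.

To see this, let $k<0$ and $l=0$. Take $f\in\mathbb M_k(\Gamma)$ with $p=f|_k(\gamma-1)\ne0$ for some $\gamma\in\Gamma$. Put $g=E_4E_6/\Delta$, and let $D=\frac1{2\pi i}\partial_\tau-\frac k{12}E_2$ be the Serre derivative. If $f$ is a coordinate of $F\in\mathrm M_k^!(\rho)$, then $gDf$ is the same coordinate of $gDF\in\mathrm M_k^!(\rho)$. Its defect $(gDf)|_k(\gamma-1)=gDp$ is a polynomial in $\tau$ whose leading coefficient is a nonzero multiple of $gE_2$. This coefficient is not modular, so by Lemma 3.1, $gDf$ does not lie in $\mathrm M_0^!(\Gamma)\otimes\mathbb M_k(\Gamma)$.
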